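\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Question}{Question}

\newcommand*{\MSO}{\mathrm{MSO}}
\newcommand*{\Lmu}{\mathrm L_\mu}
\newcommand*{\fB}{\mathfrak B}
\newcommand*{\fC}{\mathfrak C}
\newcommand*{\fD}{\mathfrak D}
\newcommand*{\fG}{\mathfrak G}
\newcommand*{\fH}{\mathfrak H}
\newcommand*{\fK}{\mathfrak K}
\newcommand*{\fL}{\mathfrak L}
\newcommand*{\fS}{\mathfrak S}
\newcommand*{\fT}{\mathfrak T}
\newcommand*{\calC}{\mathcal C}
\newcommand*{\calK}{\mathcal K}
\newcommand*{\nxt}{\mathsf{next}}
\newcommand*{\ext}{\mathsf{exit}}
\newcommand*{\tail}{\mathsf{tail}}

\title{The Finite Janin--Walukiewicz Theorem\\ Does Not Relativise}
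\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over the class of all finite transition systems, bisimulation-invariant monadic
second-order logic is known to equal the modal $\mu$-calculus. We prove that this
characterisation survives neither of two natural restrictions. It fails over the finite
systems of degree at most~$d$, for every $d \geq 3$. It also fails over a
polynomial-time decidable class of finite systems that is closed under bisimilarity.
Over the latter class, invariant formulae define problems that are hard for arbitrary
levels of the polynomial hierarchy. It follows that the upgrading method, which yields
the first-order characterisation theorems in the finite, has no counterpart for monadic
second-order logic.
\end{abstract}

\section{Introduction}

A modal characterisation theorem identifies a modal logic with those formulae of a
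classical logic that cannot tell bisimilar transition systems apart. Every such theorem
refers to a class of systems, and subclasses do not automatically inherit it. Over a
smaller class more formulae are invariant, and more formulae are equivalent to modal
ones. Whether the two effects balance has to be decided anew for each class.

The first theorem of this kind is van Benthem's~\cite{vanBenthem76}, for first-order
logic and basic modal logic. Rosen~\cite{Rosen97} proved it for finite systems, and Dawar
and Otto~\cite{DawarOtto09} examined many further classes. Janin and
Walukiewicz~\cite{JaninWalukiewicz96} established the analogous statement for monadic
second-order logic ($\MSO$) and the modal $\mu$-calculus ($\Lmu$). Its finite version was
for a long time known only over special classes, until Colcombet, Doumane, and
Kuperberg~\cite{CDK25} proved it over the class of all finite systems. The following table
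lists these results on $\MSO$ together with ours.

\begin{center}
\begin{tabular}{lcl}
\toprule
class of systems & invariant $\MSO = \Lmu$ & reference \\
\midrule
all systems & yes & \cite{JaninWalukiewicz96} \\
regular trees & yes & \cite{Hirsch02} \\
lassos & yes & \cite{DawarJanin04} \\
finite, Cantor--Bendixson rank at most $k$ & yes & \cite{BlumensathWolf18} \\
all finite systems & yes & \cite{CDK25} \\
\midrule
finite, degree at most $d$ \ ($d \geq 3$) & no & Theorem~\ref{Thm: degree} \\
bisimulation-closed classes of finite systems & not always & Theorem~\ref{Thm: closed} \\
\bottomrule
\end{tabular}
\end{center}

The theorem of~\cite{CDK25} leaves open to which classes of finite systems the
characterisation relativises. In two cases one might expect a positive answer. The first
is that of bounded degree, where even preservation theorems that fail over all finite
structures become true~\cite{ADG08}. The second is that of classes closed under
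bisimilarity. The proofs of Rosen and of Janin and Walukiewicz replace the given systems
by bisimilar ones on which the classical logic sees no more than the modal one. This
technique is called \emph{upgrading}~\cite{Otto04}, and a proof that uses it works over
every class closed under the replacement. To our knowledge, neither case has been settled
for $\MSO$ in the finite.

We answer both questions negatively. The two counterexamples have a common shape. We find
a quantitative property of the bisimulation class of a system that forces a visible
pattern to occur in \emph{every} admissible finite representative. In the first case the
pattern is a set of states of maximal degree. In the second it is a highly connected
subgraph. The composition method then shows that $\Lmu$ cannot express the property.

The second result also bears on the finite versions of the characterisation theorems for
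two-way and for guarded bisimulation~\cite{GHO02}. Their first-order analogues were proved
by upgrading~\cite{Otto04,Otto12}, and the two-way case is known for parameter-free
monadic least fixed-point logic~\cite{PMK24}. We do not decide these two problems, but we
show that upgrading cannot prove them.

Section~\ref{Sect: invariance} fixes terminology, recalls the known theorems, and shows
that relativisation to bisimulation-closed classes is equivalent to a weak form of
upgrading. Section~\ref{Sect: composition} contains the standard facts about composition
that we use. Bounded degree is treated in Section~\ref{Sect: degree}. In
Section~\ref{Sect: combs} we construct systems whose finite bisimilar copies all allow
$\MSO$ to quantify over matchings. Section~\ref{Sect: closed} applies this to
bisimulation-closed classes.

\section{Invariance over a class}
\label{Sect: invariance}

A \emph{transition system} is a structure
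$\fS = \langle S,(E_a)_{a \in A},(P_i)_{i \in I},s_0\rangle$ with finitely many edge
relations~$E_a$, finitely many unary predicates~$P_i$, and an initial state~$s_0$. It is
\emph{deterministic} if no state has two $a$-successors for the same label~$a$. A state is
\emph{reachable} if some directed path leads to it from~$s_0$. The logic $\MSO$ quantifies
over states and over sets of states, but not over sets of edges.

\begin{Def}
(a) A \emph{bisimulation} between $\fS$ and $\fT$ is a relation $Z \subseteq S \times T$
such that related states satisfy the same predicates and, whenever $s$ and $t$ are
related, each $a$-successor of one of them is related to some $a$-successor of the other.
States related by some bisimulation are \emph{bisimilar}. We write $\fS \sim \fT$ if the
initial states are bisimilar.

(b) A formula $\varphi$ is \emph{invariant over} a class $\calC$ if it has the same truth
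value in any two bisimilar members of~$\calC$.

(c) A class $\calC$ has the \emph{Janin--Walukiewicz property} if every $\MSO$-formula
that is invariant over $\calC$ agrees on $\calC$ with some $\Lmu$-formula.

(d) A class of finite systems is \emph{bisimulation-closed} if it contains every finite
system that is bisimilar to one of its members.
\end{Def}

We need only two facts about $\Lmu$. Its formulae are invariant over all systems, and each
of them is equivalent to an $\MSO$-formula. The converse is the content of the following
two theorems.

\begin{Thm}[Janin, Walukiewicz \cite{JaninWalukiewicz96}]
The class of all transition systems has the Janin--Walukiewicz property.
\end{Thm}

\begin{Thm}[Colcombet, Doumane, Kuperberg \cite{CDK25}]\label{Thm: CDK}
The class of all finite transition systems has the Janin--Walukiewicz property.
\end{Thm}

From now on all systems are finite. One relativisation comes for free.

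\begin{Cor}\label{Cor: definable and closed}
Every class that is both $\MSO$-definable and bisimulation-closed has the
Janin--Walukiewicz property.
\end{Cor}
\begin{proof}
If $\gamma$ defines the class and $\varphi$ is invariant over it, then
$\gamma \land \varphi$ is invariant over all finite systems, and Theorem~\ref{Thm: CDK}
applies.
\end{proof}

Our counterexamples will show that neither assumption can be dropped. The case where only
closure is assumed can be restated without mentioning classes.

\begin{Def}
An $\MSO$-formula $\varphi$ \emph{admits upgrading} if there is a finite set
$\Psi \subseteq \Lmu$ with the following property. Whenever $\fS$ and $\fT$ agree on all
formulae of~$\Psi$, there are finite systems $\fS' \sim \fS$ and $\fT' \sim \fT$ that
agree on~$\varphi$.
\end{Def}

The usual upgrading arguments achieve more, since they make $\fS'$ and $\fT'$ agree on all
formulae of a given quantifier rank. We will refute even the weak form.

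\begin{Prop}\label{Prop: upgrading}
For a fixed signature, the following statements are equivalent.
\begin{enumerate}
\item[\upshape(1)] Every $\MSO$-formula admits upgrading.
\item[\upshape(2)] Every bisimulation-closed class has the Janin--Walukiewicz property.
\end{enumerate}
\end{Prop}
\begin{proof}
(1)~$\Rightarrow$~(2) Let $\varphi$ be invariant over a bisimulation-closed class~$\calC$
and choose $\Psi$ for~$\varphi$. If $\fS,\fT \in \calC$ agree on~$\Psi$, then the systems
$\fS'$ and $\fT'$ belong to~$\calC$, so $\fS$ and $\fT$ agree on~$\varphi$. Hence
$\varphi$ agrees on $\calC$ with a boolean combination of formulae from~$\Psi$.

(2)~$\Rightarrow$~(1) Given $\varphi$, let $\calC$ consist of those systems $\fS$ for
which $\varphi$ has the same value in all finite systems bisimilar to~$\fS$. This class is
bisimulation-closed and $\varphi$ is invariant over it. Let $\psi \in \Lmu$ agree with
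$\varphi$ on~$\calC$, and suppose that $\fS$ and $\fT$ agree on~$\psi$. If both belong
to~$\calC$, they agree on~$\varphi$. Otherwise one of them has finite bisimilar copies
with either truth value, and we choose one that matches the other system.
\end{proof}

\section{Composition and pumping}
\label{Sect: composition}

The material in this section is standard. We write $\fS \equiv_m \fT$ if the two
structures satisfy the same $\MSO$-sentences of quantifier rank at most~$m$. For a fixed
signature this equivalence has finitely many classes. It is preserved when we add, to both
structures, a relation defined by the same quantifier-free formula.

\begin{Def}
A \emph{segment} is like a transition system, except that it has two distinct marked
states instead of an initial one. The \emph{concatenation} $\fB\fC$ of two segments
results from their disjoint union by identifying the second marked state of $\fB$ with the
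first one of~$\fC$. The other two marks are kept. If two distinct states of a system $\fS$
have been singled out, $\fS[\fB]$ is obtained from the disjoint union of $\fS$ and $\fB$
by identifying them with the marked states of~$\fB$. In both operations a merged state
inherits the edges and predicates of both of its constituents.
\end{Def}

These are instances of gluing along a bounded number of vertices, which is compatible
with~$\equiv_m$ (see \cite{CourcelleEngelfriet12,Makowsky04}).

\begin{Lem}\label{Lem: composition}
If $\fB \equiv_m \fB'$ and $\fC \equiv_m \fC'$, then $\fB\fC \equiv_m \fB'\fC'$ and
$\fS[\fB] \equiv_m \fS[\fB']$.
\end{Lem}

\begin{Cor}\label{Cor: pumping}
For every signature and every $m$ there is a number $s \geq 1$ such that
\[
  \fS[\fB^q] \equiv_m \fS[\fB^{q+s}]\,,
  \qquad\text{for all $\fS$ and $\fB$ and all $q \geq s$.}
\]
\end{Cor}
\begin{proof}
By Lemma~\ref{Lem: composition}, the $\equiv_m$-classes of segments form a finite
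semigroup. Choose $s$ such that $x^s = x^{2s}$ for all of its elements~$x$.
\end{proof}

We will prove inexpressibility by chains that alternate between $\sim$ and~$\equiv_m$.
Blumensath and Wolf~\cite{BlumensathWolf18} use such chains \emph{within} a class to
describe the formulae that are invariant over it. Our chains start and end in the class
but leave it in between.

\begin{Lem}\label{Lem: chains}
Let $\calC$ be a class and $\varphi$ a formula. Suppose that, for every~$m$, there are
systems $\fS_0,\dots,\fS_k$ such that $\fS_0,\fS_k \in \calC$, $\fS_0 \models \varphi$,
$\fS_k \not\models \varphi$, and
\[
  \fS_i \sim \fS_{i+1} \quad\text{or}\quad \fS_i \equiv_m \fS_{i+1}\,,
  \qquad\text{for all } i < k\,.
\]
Then no $\Lmu$-formula agrees with $\varphi$ on~$\calC$.
\end{Lem}
\begin{proof}
An $\Lmu$-formula is equivalent to an $\MSO$-formula of some rank~$m$. Being invariant, it
has a constant truth value along the chain for this~$m$.
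\end{proof}

\section{Bounded degree}
\label{Sect: degree}

A system has \emph{degree at most~$d$} if every state is adjacent, in either direction, to
at most $d$ other states. The idea of this section is a counting argument. Paths that
branch in a finite system have to merge again or end, and a degree bound limits the rate
at which they can merge. The amount of branching that is needed depends only on the
bisimulation class. When it reaches the limit, every representative must contain a part in
which all the available degree is used, and $\MSO$ can detect this part.

Fix $d \geq 3$. We use one edge relation and ten predicates $P_{l,i}$, for
$l \in \mathbb Z/5\mathbb Z$ and $i \in \{0,1\}$.

\begin{Def}
(a) A state that belongs to $P_{l,i}$ and to no other predicate has \emph{level}~$l$ and
\emph{side}~$i$. A \emph{stub of height~$j$} is a state that belongs to no predicate and
from which there is a directed walk of length~$j$, but none of length $j+1$.

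(b) A state is \emph{active} if it has a level and a side and, for every
$0 \leq j < d-3$, one of its successors is a stub of height~$j$.

(c) Let $x$ and $y$ be active. We call $y$ a \emph{child} of~$x$, and $x$ a \emph{parent}
of~$y$, if there is an edge from $x$ to~$y$ and the level of $y$ exceeds that of $x$ by
$1$ or $2$ modulo~$5$. An \emph{$i$-child} is a child of side~$i$. We set
\[
  c(x) := \begin{cases}
    1 &\text{if $x$ has both a $0$-child and a $1$-child,}\\
    2 &\text{otherwise.}
  \end{cases}
\]

(d) The $\MSO$-formula $\varphi_d$ states that there is a non-empty set $X$ of reachable
active states such that every $x \in X$ has at least $c(x)$ parents in~$X$.
\end{Def}

The levels ensure that an active state is not its own parent and that none of its parents
is one of its children. The stubs account for $d-3$ further neighbours. So, in a system of
degree at most~$d$,
\begin{equation}\label{eq: three}
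  \text{an active state has at most three parents and children altogether.}
\end{equation}

The formula $\varphi_d$ counts predecessors and does not look invariant. We will show that
it is equivalent to a condition that mentions only successors. This condition resembles
the approximate eigenvectors of symbolic dynamics~\cite[Chapter~5]{LindMarcus95}.

\begin{Def}
For a function $h : S \to \mathbb R_{\geq 0}$ and an active state~$x$, let $h_i(x)$ be the
maximal value of $h$ on the $i$-children of~$x$, or $0$ if there are none. We call $h$ a
\emph{weighting} of $\fS$ if it is not identically zero and every state $x$ with
$h(x) > 0$ is reachable, is active, and satisfies
\[
  c(x)\,h(x) \leq h_0(x) + h_1(x)\,.
\]
\end{Def}

\begin{Lem}\label{Lem: weighting invariant}
If $\fS \sim \fT$ and $\fS$ has a weighting, then so does~$\fT$.
\end{Lem}
\begin{proof}
Let $h$ be a weighting of~$\fS$. For a reachable state $y$ of~$\fT$, let $g(y)$ be the
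maximal value of $h$ on the states of $\fS$ that are bisimilar to~$y$. Set $g(y) := 0$ for
all other states. Every reachable state of $\fS$ is bisimilar to a reachable state
of~$\fT$, so $g$ is not identically zero.

Suppose that $g(y) > 0$ and choose $x$ bisimilar to $y$ with $h(x) = g(y)$. Level, side,
and being active are defined by modal formulae. Hence $y$ is active, and every $i$-child
of one of $x$ and $y$ is bisimilar to an $i$-child of the other. It follows that
$c(y) = c(x)$ and $g_i(y) \geq h_i(x)$. Therefore
\[
  c(y)\,g(y) = c(x)\,h(x) \leq h_0(x) + h_1(x) \leq g_0(y) + g_1(y)\,. \qedhere
\]
\end{proof}

\begin{Lem}\label{Lem: weighting definable}
A system of degree at most $d$ satisfies $\varphi_d$ if, and only if, it has a weighting.
\end{Lem}
\begin{proof}
$(\Leftarrow)$ Let $h$ be a weighting and $X := \{\,x \mid h(x) > 0\,\}$. For each
$x \in X$ and each $i$ with $h_i(x) > 0$, let $x$ select one $i$-child $y$ with
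$h(y) = h_i(x)$. This child belongs to~$X$. If $n(y)$ is the number of states that
select~$y$, then
\begin{equation}\label{eq: sum}
  \sum_{x \in X} c(x)\,h(x) \leq \sum_{x \in X}\bigl(h_0(x) + h_1(x)\bigr)
  = \sum_{y \in X} n(y)\,h(y)\,.
\end{equation}
Every $y \in X$ has a child, since $h_0(y) + h_1(y) > 0$, and it has at least two children
if $c(y) = 1$. By~\eqref{eq: three} it has at most $c(y)$ parents, so $n(y) \leq c(y)$.
As $h$ is positive on~$X$, inequality~\eqref{eq: sum} forces $n(y) = c(y)$ for all
$y \in X$. Thus $X$ is a witness for~$\varphi_d$.

$(\Rightarrow)$ Let $X$ be a witness for~$\varphi_d$. For each $y \in X$ fix a set
$Q(y) \subseteq X$ of exactly $c(y)$ parents of~$y$. The finite Markov chain on $X$ that
moves from $y$ to a uniformly chosen element of $Q(y)$ has a stationary
distribution~$\pi$. Set $h(x) := \pi(x)/c(x)$ for $x \in X$, and $h(x) := 0$ otherwise.
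For $x \in X$, stationarity gives
\[
  c(x)\,h(x) = \pi(x) = \sum_{y \in X,\ x \in Q(y)} \frac{\pi(y)}{c(y)}
  \leq \sum_{y \text{ child of } x} h(y)\,.
\]
Since $x$ has at least $c(x)$ parents, it has at most $3 - c(x)$ children
by~\eqref{eq: three}. So either it has at most one child, or it has exactly one child of
each side. In both cases the last sum equals $h_0(x) + h_1(x)$.
\end{proof}

\begin{Thm}\label{Thm: degree}
Let $d \geq 3$. The class of all finite systems of degree at most $d$ does not have the
Janin--Walukiewicz property. Neither does any subclass that contains all of its planar
members of tree-width at most~$3$.
\end{Thm}
\begin{proof}
By Lemmas \ref{Lem: weighting invariant} and~\ref{Lem: weighting definable}, $\varphi_d$
is invariant over the systems of degree at most~$d$, and hence over every subclass. It
remains to construct the chains for Lemma~\ref{Lem: chains}.

We define acyclic graphs $D_p$, for $p \geq 1$, with a source and a sink. Each vertex gets
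a side and a \emph{depth}. The graph $D_1$ has vertices $z,u,v,w$ of depths $0,1,2,3$ and
edges
\[
  z \to u\,,\quad z \to v\,,\quad u \to v\,,\quad u \to w\,,\quad v \to w\,.
\]
The vertex $v$ has side~$1$ and the others have side~$0$. To obtain $D_{p+1}$, take two
copies of~$D_p$, increase all depths by one, and change the side of the source of the
second copy to~$1$. Add a new source of depth $0$ with edges to the two old sources, and a
new sink of depth $2p+3$ with edges from the two old sinks. Both have side~$0$.

Let $p \equiv 4$ and $r \equiv 0$ modulo~$5$. The system $\fG(p,r)$ consists of $D_p$ and
a path with $r+1$ edges from the sink back to the source, which is the initial state. The
$r$ inner states of this path have side $0$ and depths $2p+2,\dots,2p+1+r$. The level of a
state is its depth modulo~$5$. Since $5$ divides $2p+2+r$, every edge introduced so far
raises the level by $1$ or~$2$. Finally, we make all these states active by attaching
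$d-3$ private paths to each of them as stubs.

The system $\fG(p,r)$ has degree at most~$d$. Its underlying graph is built from cycles
and copies of $K_4$ by gluing along single edges, deleting edges, and attaching paths. So
it is planar and has tree-width at most~$3$.

In $\fG(p,r)$, every state $x$ of $D_p$ has either one parent and a child of each side, or
two parents and a single child. In both cases it has exactly $c(x)$ parents. Hence
$\fG(p,0) \models \varphi_d$. Now let $r > 0$. An inner state $x$ of the return path has
only one parent although $c(x) = 2$, so it cannot belong to a witness~$X$. On the other
hand, a witness contains all parents of each of its elements, and the active states are
strongly connected. Thus there is no witness, and $\fG(p,r) \not\models \varphi_d$.

The depths and sides of the children of a state of $\fG(p,r)$ depend only on its depth. We
therefore obtain a bisimilar system $\fH(p,r)$ by merging active states of equal depth and
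side, keeping one set of stubs for each. (Its degree exceeds~$d$.) In $\fH(p,r)$ the
states of depths $p+2,\dots,2p+1+r$ form a path with $p-1+r$ edges. They all have
side~$0$, and the inner ones have no neighbours off the path other than their stubs.

Given~$m$, let $s$ be the number from Corollary~\ref{Cor: pumping} and set $p := 5s+4$.
Let $\fB$ be the segment formed by the first five edges of this path, with the predicates
and stubs of all of its states but the first. Then $\fH(p,0) = \fS[\fB^s]$ and
$\fH(p,5s) = \fS[\fB^{2s}]$ for a suitable~$\fS$. Consequently,
\[
  \fG(p,0) \sim \fH(p,0) \equiv_m \fH(p,5s) \sim \fG(p,5s)\,. \qedhere
\]
\end{proof}

In $\fG(p,r)$ no two states are joined by more than one edge and there are no loops. So
the theorem remains true if the degree is defined as the sum of in-degree and out-degree.
Note also that $\varphi_d$ uses little of the power of $\MSO$. The reachable states form a
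least fixed point and the union of all witnesses is a greatest fixed point. Thus
$\varphi_d$ can be written in parameter-free monadic least fixed-point logic.

\section{Combs}
\label{Sect: combs}

A bisimulation-closed class puts no upper bound on degrees, so we need a different
pattern. We will use a \emph{lower} bound on the number of neighbours, which passes to all
bisimilar systems provided that the neighbours are pairwise non-bisimilar. In a finite
graph such a bound forces a highly connected subgraph. That rich subgraphs let $\MSO$ code
additional structure is a familiar idea, going back at least to Seese~\cite{Seese91}. What
we need is to find this structure, attached to a prescribed word, in every finite member
of a bisimulation class.

Fix the alphabet $\Sigma := \{a,b,c,d\}$. We use three edge labels $\nxt$, $\ext$, and
$\tail$, one predicate for each letter of~$\Sigma$, one for a blank symbol~$\square$, and
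one whose elements we call \emph{heads}.

\begin{Def}
Let $w = w_1 \cdots w_n \in \Sigma^+$, set $N := 288n^2 + 2$, and let $\ell$ be a function
from $\mathbb Z/N\mathbb Z$ to the positive integers. The system $\fK(w,\ell)$ consists of
$N$ \emph{combs}. Comb number $i \in \mathbb Z/N\mathbb Z$ has
\begin{itemize}
\item a \emph{spine} $\langle i,0\rangle,\langle i,1\rangle,\dots,\langle i,N-1\rangle$,
  which is a path of $\nxt$-edges,
\item an $\ext$-edge from $\langle i,j\rangle$ to $\langle i+j,0\rangle$, for every
  $2 \leq j < N$, and
\item a path of $\ell(i)$ $\tail$-edges leading from $\langle i,0\rangle$ through new
  states.
\end{itemize}
The state $\langle i,0\rangle$ is a head, $\langle i,p+1\rangle$ carries the letter $w_p$
for $1 \leq p \leq n$, and $\langle i,j\rangle$ carries $\square$ for $j > n+1$. No other
predicates hold. The initial state is $\langle 0,0\rangle$.

We denote by $\calK$ the class of all finite systems that are bisimilar to some
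$\fK(w,\ell)$ with $\ell$ injective.
\end{Def}

For the rest of the section, let $\fK := \fK(w,\ell)$ with $\ell$ injective. This system
is deterministic. Its heads are pairwise non-bisimilar because their tails have different
lengths. A spine state $\langle i,j\rangle$ is bisimilar to no other state of~$\fK$: the
length of the $\nxt$-path starting in it determines~$j$, and the $\ext$-edge at the end of
that path determines~$i$.

A system bisimilar to $\fK$ may be dense and far from deterministic. Since we cannot
quantify over edges, we cannot simply pick one successor for each state. Instead we pick a
state that is \emph{bisimilar} to the successors.

\begin{Def}
(a) A system is \emph{$\fK$-like} if it is finite and deterministic, it is bisimilar
to~$\fK$, and each of its states is bisimilar to some state of~$\fK$.

(b) Let $R$ be the set of reachable states of a system~$\fS$. For each edge label~$e$, let
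$\approx_e$ be the least equivalence relation on $R$ that relates any two $e$-successors
of the same state in~$R$. A \emph{selection} is a tuple $\bar Y = (Y_e)_e$ of subsets of
$R$ such that $Y_e$ contains exactly one element of each $\approx_e$-class.

(c) For a selection~$\bar Y$, the system $\fS_{\bar Y}$ has universe~$R$ and the
predicates and initial state of~$\fS$. It has an $e$-edge from $x$ to $y$ if $y \in Y_e$
and $y \approx_e y'$ for some $e$-successor $y'$ of $x$ in~$\fS$.
\end{Def}

\begin{Lem}\label{Lem: selection}
If $\fS \sim \fK$, then $\fS_{\bar Y}$ is $\fK$-like for every selection~$\bar Y$.
\end{Lem}
\begin{proof}
All $e$-successors of a state in $R$ lie in one $\approx_e$-class, so $\fS_{\bar Y}$ is
deterministic. Let $Z$ be the set of pairs $\langle x,k\rangle$ such that $x \in R$, as a
state of~$\fS$, is bisimilar to the state $k$ of~$\fK$. Every element of $R$ occurs
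in~$Z$, and $Z$ relates the initial states. It suffices to show that $Z$ is a bisimulation
between $\fS_{\bar Y}$ and~$\fK$.

Let $\langle x,k\rangle \in Z$. Since $\fK$ is deterministic, all $e$-successors of $x$ in
$\fS$ are bisimilar to the unique $e$-successor of~$k$. As this holds for every
$x \in R$, any two $\approx_e$-equivalent states are bisimilar in~$\fS$. Now $x$ has an
$e$-successor in $\fS_{\bar Y}$ exactly if it has one in~$\fS$, and this is the case
exactly if $k$ has one. If so, the successor in $\fS_{\bar Y}$ is $\approx_e$-equivalent
to a successor in~$\fS$, and $Z$ therefore relates it to the successor of~$k$.
\end{proof}

A \emph{matching} on $w$ is a set of pairwise disjoint two-element subsets of
$\{1,\dots,n\}$. We regard it as a symmetric binary relation on the positions of~$w$. In a
$\fK$-like system, matchings can be coded by sets of states as follows.

\begin{Def}
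Let $\fD$ be $\fK$-like, $v$ a head of~$\fD$, and $F$ a set of states. The $\nxt$-path
$v = v_0,v_1,\dots,v_{N-1}$ carries the word $w$ on the states $v_2,\dots,v_{n+1}$. Let
$y_p$ be the $\ext$-successor of~$v_{p+1}$, for $1 \leq p \leq n$. Consider the undirected
graph formed by all $\nxt$-edges of $\fD$ and those $\ext$-edges that start in~$F$. We
denote by $M(v,F)$ the set of all $\{p,q\}$ with $p \neq q$ such that $y_p$ and $y_q$ are
connected in this graph.
\end{Def}

To show that all matchings arise in this way, we use two results from graph theory. Graphs
are finite, simple, and undirected here. The first one strengthens a theorem of Mader.

\begin{Thm}[Penev, Thomass\'e, Trotignon \cite{PTT16}]\label{Thm: PTT}
Let $k \geq 1$. Every non-empty graph of minimum degree at least $2k^2$ has a
$(k+1)$-connected induced subgraph $\Delta$ such that some vertex of $\Delta$ has all of
its neighbours in~$\Delta$.
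\end{Thm}

\begin{Thm}[Bollob\'as, Thomason \cite{BollobasThomason96}]\label{Thm: BT}
Let $t \geq 1$ and let $x_1,\dots,x_t,x_1',\dots,x_t'$ be distinct vertices of a
$22t$-connected graph. Then there are $t$ pairwise vertex-disjoint paths such that the
$i$-th one connects $x_i$ and~$x_i'$.
\end{Thm}

\begin{Lem}\label{Lem: all matchings}
Every $\fK$-like system $\fD$ has a head $v$ such that each matching on $w$ equals
$M(v,F)$ for some set~$F$.
\end{Lem}
\begin{proof}
Say that a state of $\fD$ has \emph{colour}~$i$ if it is bisimilar to a spine state
$\langle i,j\rangle$ of~$\fK$. The colour is unique, and a $\nxt$-edge always joins two
states of the same colour. A \emph{block} is a connected component of the undirected graph
formed by the coloured states and the $\nxt$-edges. All states of a block have the same
colour.

Let $\Gamma$ be the graph whose vertices are the blocks that contain a head, two distinct
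blocks being adjacent if some $\ext$-edge runs between them. It is non-empty since the
initial state is a head. The $\nxt$-path from a head of colour $i$ has $\ext$-edges to
heads of the colours $i+2,\dots,i+N-1$. These are distinct from each other and from~$i$.
Hence $\Gamma$ has minimum degree at least $N - 2 = 2(12n)^2$.

By Theorem~\ref{Thm: PTT}, there are a $(12n+1)$-connected induced subgraph $\Delta$ of
$\Gamma$ and a block $B$ in $\Delta$ all of whose neighbours belong to~$\Delta$. Let $v$
be a head in~$B$ and let $B_p$ be the block of the corresponding state~$y_p$. The blocks
$B,B_1,\dots,B_n$ belong to~$\Delta$. They are distinct because their colours are.

Consider a matching $M$ with $t$ pairs. If $t = 0$, we take $F := \emptyset$. Otherwise
let $u := n - 2t$. Delete from $\Delta$ the block $B$ and the $u$ blocks $B_p$ for which
$p$ is unmatched. The remaining graph is $(12n-u)$-connected, and
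\[
  12n - u \geq 11(n-u) = 22t\,.
\]
By Theorem~\ref{Thm: BT} it contains disjoint paths that connect $B_p$ with~$B_q$, one for
each $\{p,q\} \in M$. For every edge of these paths choose an $\ext$-edge of $\fD$ between
the two blocks, and let $F$ consist of the states in which the chosen edges start. As
$\fD$ is deterministic, no other $\ext$-edge starts in~$F$. Thus two distinct blocks are
connected via $\nxt$-edges and $\ext$-edges starting in $F$ exactly if they lie on the
same path. A block $B_p$ lies on a path only as one of its ends. Hence $M(v,F) = M$.
\end{proof}

We identify a word with the usual structure consisting of its linearly ordered positions
and a predicate for each letter. For an $\MSO$-sentence $\psi$ over words with one
additional binary relation, set
\[
  W(\psi) := \bigl\{\, w \in \Sigma^+ \bigm|
    \langle w,M\rangle \models \psi \text{ for some matching $M$ on $w$} \,\bigr\}\,.
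\]

\begin{Prop}\label{Prop: reading}
For every such sentence $\psi$, there is an $\MSO$-formula $\psi^*$ such that, for all
$w \in \Sigma^+$, all injective~$\ell$, and all finite systems $\fS \sim \fK(w,\ell)$,
\[
  \fS \models \psi^* \quad\text{iff}\quad w \in W(\psi)\,.
\]
In particular, $\psi^*$ is invariant over~$\calK$.
\end{Prop}
\begin{proof}
The formula $\psi^*$ states that there are a selection~$\bar Y$, a head $v$
of~$\fS_{\bar Y}$, and a set $F$ of states of $\fS_{\bar Y}$ with the following property.
The relation $M(v,F)$, computed in~$\fS_{\bar Y}$, is a matching, and $\psi$ holds in the
word on the $\nxt$-path from $v$ when this word is expanded by $M(v,F)$.

This can be written in $\MSO$, independently of $w$ and~$\ell$. The set~$R$, the
relations~$\approx_e$, and hence the edges of $\fS_{\bar Y}$ are defined using transitive
closures. The positions of the word are the states on the $\nxt$-path from $v$ that carry
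a letter of~$\Sigma$. Their order and the relation $M(v,F)$ are again defined by
transitive closures. It remains to relativise $\psi$ to these definitions.

Selections exist, and $\fS_{\bar Y}$ is $\fK(w,\ell)$-like for each of them by
Lemma~\ref{Lem: selection}. So the word read from any head is~$w$, and
$\fS \models \psi^*$ implies $w \in W(\psi)$. The converse follows from
Lemma~\ref{Lem: all matchings}. Finally, two bisimilar members of $\calK$ are bisimilar to
the same system $\fK(w,\ell)$ with $\ell$ injective, so they agree on~$\psi^*$.
\end{proof}

\section{Bisimulation-closed classes}
\label{Sect: closed}

The class $\calK$ is bisimulation-closed by definition. It is also decidable in polynomial
time. In a member $\fS$ of $\calK$, we can read off $w$ and $\ell$ by following arbitrary
edges with the appropriate labels from the initial state, and no spine or tail has more
than $|S|$ states. Given an arbitrary system, we attempt this, check that $\ell$ is
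injective, and test the system for bisimilarity with $\fK(w,\ell)$.

Proposition~\ref{Prop: reading} rests on the tails having different lengths. This is
something that $\MSO$ cannot verify. Once the tails are made equal, the $N$ combs can be
folded into a single one, and this folding respects much finer equivalences than
bisimilarity.

\begin{Def}
A system is \emph{simple} if it has no loops and any two states are joined by at most one
edge, counting all labels and both directions. A \emph{covering} $\fS \to \fT$ is a
surjective map $f$ that preserves the initial state, preserves and reflects the
predicates, and, for every state $x$ and label~$e$, maps the $e$-successors of $x$
bijectively to those of $f(x)$ and the $e$-predecessors of $x$ bijectively to those
of~$f(x)$.
\end{Def}

The graph of a covering is a bisimulation. Let $\psi_=$ state that every position is
matched to a position with a different letter. A non-empty word over $\{a,b\}$ belongs to
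$W(\psi_=)$ exactly if the two letters occur equally often in it.

\begin{Lem}\label{Lem: comb chain}
For every $m$, there are simple deterministic systems with
\[
  \fK_+ \equiv_m \fK_+' \longrightarrow \fL_+ \equiv_m \fL_-
  \longleftarrow \fK_-' \equiv_m \fK_-\,,
\]
where the arrows are coverings, $\fK_+,\fK_- \in \calK$, $\fK_+ \models \psi_=^*$, and
$\fK_- \not\models \psi_=^*$.
\end{Lem}
\begin{proof}
Let $s$ be the number from Corollary~\ref{Cor: pumping} and set
\[
  w_+ := a^{2s}b^{2s} \qquad\text{and}\qquad w_- := a^{3s}b^{s}\,.
\]
The two words have the same length, so they determine the same number~$N$. Let
$\ell(i) := (i+1)s$ for $0 \leq i < N$, and let $\ell'$ be the constant function with
value~$s$. We set $\fK_\pm := \fK(w_\pm,\ell)$ and $\fK_\pm' := \fK(w_\pm,\ell')$. The
claims about $\psi_=^*$ follow from Proposition~\ref{Prop: reading}. Shortening the tails
one at a time by Corollary~\ref{Cor: pumping}, we obtain $\fK_\pm \equiv_m \fK_\pm'$.

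Let $\fL_\pm$ consist of a single comb of $\fK_\pm'$, with all $\ext$-edges redirected to
its own head. Forgetting the number of the comb is a covering $\fK_\pm' \to \fL_\pm$.
Indeed, the only states with several predecessors are the heads, and the
$\ext$-predecessors of $\langle i,0\rangle$ are the states $\langle i-j,j\rangle$, one for
each $2 \leq j < N$. All these systems are deterministic. They are simple because the
first two states of a spine have no $\ext$-edge.

Finally, remove the $\ext$-edges from $\fL_+$ and $\fL_-$. The second of the resulting
systems arises from the first by extending a path of $2s$ states labelled $a$ to one of
$3s$ states and by shortening a path of $2s$ states labelled $b$ to one of $s$ states. By
Corollary~\ref{Cor: pumping} the two are $\equiv_m$-equivalent. In both, the $\ext$-edges
are recovered by the same quantifier-free formula, since they lead from every state with a
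letter or a blank to the head. Hence $\fL_+ \equiv_m \fL_-$.
\end{proof}

Together with Proposition~\ref{Prop: reading} and Lemma~\ref{Lem: chains}, this gives our
second main result.

\begin{Thm}\label{Thm: closed}
The class $\calK$ is bisimulation-closed and decidable in polynomial time, but it does not
have the Janin--Walukiewicz property. The formula $\psi_=^*$ is invariant over $\calK$ and
agrees on it with no $\Lmu$-formula.
\end{Thm}

By Proposition~\ref{Prop: upgrading}, upgrading therefore fails for $\MSO$ in the finite.
It continues to fail if we start from a stronger modal logic. (In a guarded formula, the
initial state is the value of the single free variable.)

\begin{Cor}\label{Cor: no upgrading}
Let $\Psi$ be a finite set of formulae taken from $\Lmu$, from its extension by backward
and counting modalities, or from guarded fixed-point logic. There are finite systems
$\fK_+$ and $\fK_-$ that agree on $\Psi$ such that $\psi_=^*$ holds in every finite system
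bisimilar to $\fK_+$ and in no finite system bisimilar to~$\fK_-$.
\end{Cor}
\begin{proof}
Over deterministic systems, each formula in $\Psi$ is equivalent to an $\MSO$-formula. For
the variants of $\Lmu$ this is the usual translation. Guarded fixed-point logic translates
into guarded second-order logic~\cite{GHO02}, and a guarded relation in a deterministic
system can be coded by finitely many sets of states, since an edge is determined by its
label and its starting point. Furthermore, a covering between simple systems induces a
two-way counting bisimulation and a guarded bisimulation, so it preserves the formulae
in~$\Psi$. For large~$m$, they are therefore constant along the chain from
Lemma~\ref{Lem: comb chain}. The claim about $\psi_=^*$ holds because this formula is
invariant over~$\calK$.
\end{proof}

Two-way, counting, and guarded bisimilarity all imply ordinary bisimilarity. So, for none
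of these notions do $\fK_+$ and $\fK_-$ have finite equivalent copies that agree
on~$\psi_=^*$.

One may ask whether some extension of $\Lmu$ restores the characterisation over~$\calK$.
By Theorem~\ref{Thm: CDK}, an $\MSO$-formula that is invariant over all finite systems can
be evaluated in polynomial time. Over $\calK$, invariance gives no such gain in
complexity.

\begin{Thm}\label{Thm: PH}
For every language $L$ in the polynomial hierarchy, there are an $\MSO$-formula $\varphi$
that is invariant over $\calK$ and a polynomial-time computable map
$x \mapsto \fK_x \in \calK$ such that
\[
  x \in L \quad\text{iff}\quad \fK_x \models \varphi\,.
\]
\end{Thm}
\begin{proof}
We may assume that $L \subseteq \{a,b\}^*$. There are a polynomial bound
$r = r(|x|) \geq |x|+2$ and a deterministic one-tape Turing machine $T$ with $k+1$ tracks
such that
\[
  x \in L \quad\text{iff}\quad
  Q_1 z_1 \in \{0,1\}^r \cdots Q_k z_k \in \{0,1\}^r :\
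  T \text{ accepts } \langle x,z_1,\dots,z_k\rangle\,,
\]
for suitable quantifiers~$Q_i$, and $T$ halts after fewer than $r$ steps. (The machine
reads only a prefix of each~$z_i$.)

Let $w_x$ be the word made of $r^2$ \emph{cells} $0,\dots,r^2-1$, each of which consists
of two positions with the same letter. The first $|x|$ cells spell~$x$, the next $r-|x|$
cells carry~$c$, and the remaining ones carry~$d$. Given a matching, write
$q \downarrow q'$ if cell $q'$ carries $d$ and its first position is matched to the second
position of cell~$q$. Consider the following two conditions, both expressible in $\MSO$.
\begin{itemize}
\item $0 \downarrow q'$, where $q'$ is the first cell carrying~$d$.
\item If $q \downarrow q'$ and $q'$ is not the last cell, then $q+1 \downarrow q'+1$.
\end{itemize}
They imply that $q \downarrow q+r$ for all $q < r^2 - r$. Then no further pairs are
related, since each position has at most one partner. Conversely, some matching has
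exactly these pairs, and it satisfies both conditions.

For such a matching the cells form an $\MSO$-definable $r \times r$ grid. The vertical
successor is~$\downarrow$, the first column consists of the cells reachable from $0$
via~$\downarrow$, and the horizontal successor of $q$ is $q+1$ unless that cell lies in
the first column. The first row contains~$x$. Let $\psi$ state the two conditions, then
quantify $z_1,\dots,z_k$ as subsets of the first row, and finally assert that the grid can
be labelled by an accepting computation of $T$ on $\langle x,z_1,\dots,z_k\rangle$. Then
$w_x \in W(\psi)$ exactly if $x \in L$.

By Proposition~\ref{Prop: reading} we can take $\varphi := \psi^*$ and
$\fK_x := \fK(w_x,\ell)$, where $\ell(i) := i+1$ for $0 \leq i < N$. This system has
$O(N^2)$ states, which is polynomial in~$|x|$.
\end{proof}

\begin{Cor}
Unless $\mathrm P = \mathrm{NP}$, no logic whose formulae can each be evaluated in
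polynomial time expresses, over~$\calK$, all $\MSO$-formulae that are invariant
over~$\calK$.
\end{Cor}

This applies, for instance, to least fixed-point logic and to the higher-dimensional
$\mu$-calculus~\cite{Otto99}.

\section{Conclusion}

The finite Janin--Walukiewicz theorem passes to subclasses that are both definable and
bisimulation-closed (Corollary~\ref{Cor: definable and closed}). We have seen that it
fails over
\begin{itemize}
\item the systems of degree at most $d \geq 3$, even when they are in addition required to
  be planar and of tree-width at most~$3$ (Theorem~\ref{Thm: degree}), and
\item a polynomial-time decidable, bisimulation-closed class (Theorem~\ref{Thm: closed}),
  over which invariant formulae reach all levels of the polynomial hierarchy
  (Theorem~\ref{Thm: PH}).
\end{itemize}

The first argument depends on the degree bound, and we do not know what happens for sparse
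classes without one.

\begin{Question}
Does the class of all finite planar systems have the Janin--Walukiewicz property? Does the
class of all finite systems of tree-width at most~$k$?
\end{Question}

Our results also leave open the characterisation theorems for two-way and guarded
bisimulation over all finite structures. Corollary~\ref{Cor: no upgrading} restricts what
a proof of them can look like. It is not enough to apply invariance to finite copies of
the two structures being compared. One also has to apply it to structures that are
bisimilar to neither of them.

{\small
\begin{thebibliography}{99}

\bibitem{ADG08}
\textsc{A.~Atserias, A.~Dawar, and M.~Grohe}, \emph{Preservation under extensions on
well-behaved finite structures}, SIAM Journal on Computing, 38 (2008), pp.~1364--1381.

\bibitem{vanBenthem76}
\textsc{J.~van Benthem}, \emph{Modal Correspondence Theory}, Ph.D. thesis, University of
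Amsterdam, 1976.

\bibitem{BlumensathWolf18}
\textsc{A.~Blumensath and F.~Wolf}, \emph{Bisimulation invariant monadic-second order
logic in the finite}, in Proc. ICALP 2018, LIPIcs 107, article 117. arXiv:1905.06668.

\bibitem{BollobasThomason96}
\textsc{B.~Bollob\'as and A.~Thomason}, \emph{Highly linked graphs}, Combinatorica, 16
(1996), pp.~313--320.

\bibitem{CDK25}
\textsc{T.~Colcombet, A.~Doumane, and D.~Kuperberg}, \emph{Tree algebras and
bisimulation-invariant MSO on finite graphs}, in Proc. ICALP 2025, LIPIcs 334, article
152. Extended version: arXiv:2407.12677.

\bibitem{CourcelleEngelfriet12}
\textsc{B.~Courcelle and J.~Engelfriet}, \emph{Graph Structure and Monadic Second-Order
Logic}, Cambridge University Press, 2012.

\bibitem{DawarJanin04}
\textsc{A.~Dawar and D.~Janin}, \emph{On the bisimulation invariant fragment of monadic
$\Sigma_1$ in the finite}, in Proc. FSTTCS 2004, pp.~224--236.

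\bibitem{DawarOtto09}
\textsc{A.~Dawar and M.~Otto}, \emph{Modal characterisation theorems over special classes
of frames}, Annals of Pure and Applied Logic, 161 (2009), pp.~1--42.

\bibitem{GHO02}
\textsc{E.~Gr\"adel, C.~Hirsch, and M.~Otto}, \emph{Back and forth between guarded and
modal logics}, ACM Transactions on Computational Logic, 3 (2002), pp.~418--463.

\bibitem{Hirsch02}
\textsc{C.~Hirsch}, \emph{Guarded Logics: Algorithms and Bisimulation}, Ph.D. thesis, RWTH
Aachen, 2002.

\bibitem{JaninWalukiewicz96}
\textsc{D.~Janin and I.~Walukiewicz}, \emph{On the expressive completeness of the
propositional mu-calculus with respect to monadic second order logic}, in Proc. CONCUR
1996, pp.~263--277.

\bibitem{LindMarcus95}
\textsc{D.~Lind and B.~Marcus}, \emph{An Introduction to Symbolic Dynamics and Coding},
Cambridge University Press, 1995.

\bibitem{Makowsky04}
\textsc{J.~A. Makowsky}, \emph{Algorithmic uses of the Feferman--Vaught theorem}, Annals
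of Pure and Applied Logic, 126 (2004), pp.~159--213.

\bibitem{Otto99}
\textsc{M.~Otto}, \emph{Bisimulation-invariant Ptime and higher-dimensional
$\mu$-calculus}, Theoretical Computer Science, 224 (1999), pp.~237--265.

\bibitem{Otto04}
\textsc{M.~Otto}, \emph{Modal and guarded characterisation theorems over finite transition
systems}, Annals of Pure and Applied Logic, 130 (2004), pp.~173--205.

\bibitem{Otto12}
\textsc{M.~Otto}, \emph{Highly acyclic groups, hypergraph covers, and the guarded
fragment}, Journal of the ACM, 59 (2012), article 5.

\bibitem{PTT16}
\textsc{I.~Penev, S.~Thomass\'e, and N.~Trotignon}, \emph{Isolating highly connected
induced subgraphs}, SIAM Journal on Discrete Mathematics, 30 (2016), pp.~592--619.
arXiv:1406.1671.

\bibitem{PMK24}
\textsc{M.~Pflueger, J.~Marti, and E.~V. Kostylev}, \emph{A characterisation theorem for
two-way bisimulation-invariant monadic least fixpoint logic over finite structures}, in
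Proc. LICS 2024, article 63.

\bibitem{Rosen97}
\textsc{E.~Rosen}, \emph{Modal logic over finite structures}, Journal of Logic, Language
and Information, 6 (1997), pp.~427--439.

\bibitem{Seese91}
\textsc{D.~Seese}, \emph{The structure of the models of decidable monadic theories of
graphs}, Annals of Pure and Applied Logic, 53 (1991), pp.~169--195.

\end{thebibliography}}

\end{document}
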